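\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cal}{\textup{Cal}}
\newcommand{\Ber}{\textup{Ber}}
\newcommand{\smCE}{\textup{smCE}}
\newcommand{\VCal}{\textup{VCal}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\Adv}{\operatorname{Adv}}
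\newcommand{\Advp}{\operatorname{Adv}^{\mathrm{prod}}}
\newcommand{\ind}{\mathbf 1}
\allowdisplaybreaks

\title{The Exact Rate of Approximate Truthfulness\\ for Sequential Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A calibration measure is truthful if a sequential predictor cannot lower its expected error by misreporting. \citet{gokul} proved that no complete and sound measure is exactly truthful, and gave upper and lower bounds on the gain from misreporting. We determine the optimal gain for bounded measures in terms of the miscalibration to be detected. For every distribution $\cD$ of reports and non-constant outcomes, the smallest gain permitted by a complete measure that detects $\cD$ decays in the horizon $T$ with exponent exactly the KL-calibration error of $\cD$. If truthfulness is required only for independent outcomes, there is a dichotomy: an exactly truthful complete measure can detect $\cD$ if and only if $\cD$ has positive U-calibration error. In particular, the completeness and soundness axioms of \citet{haghtalab} are then compatible with exact truthfulness. Finally, for independent and correlated outcomes alike, detecting smooth calibration error $\eps\to0$ forces a gain of $\exp(-(2+o(1))T\eps^2)$ whenever $T\eps^2\to\infty$, and this is attained. The previous bounds were $\exp(-O(T\eps))$ from below and $\exp(-\Omega(T\eps^2))$ from above.
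\end{abstract}

\tableofcontents

\section{Introduction}

A probabilistic predictor is calibrated if, among the rounds on which it reports $r$, the event occurs about an $r$ fraction of the time \citep{dawid}. A \emph{calibration measure} scores a transcript of $T$ reports and outcomes. It should be complete, giving vanishing error to calibrated data, and sound, giving non-vanishing error to miscalibrated data. \citet{haghtalab} added the requirement of \emph{truthfulness}: a predictor who knows the law of the outcomes should do best by reporting conditional probabilities.

\citet{gokul} showed that the three requirements conflict. Every complete and sound measure allows some gain from misreporting, although the gain can be made very small. How small it can be depends on what the measure has to detect.

\begin{example}\label{ex:intro}
A predictor always reports $1/2$, while the outcomes are i.i.d.\ $\Ber(1/2+\eps)$. Consider the measure that charges $1$ if the average of $y_t-r_t$ exceeds a threshold just below $\eps$, and $0$ otherwise. It detects this predictor. By Azuma's inequality, it charges a truthful predictor with probability at most about $e^{-2T\eps^2}$, so no misreport gains more than that.
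\end{example}

This measure is only a hypothesis test and makes no use of incentives. Earlier results leave room for a more careful design to do far better. At miscalibration level $\eps$, the lower bound of \citet{gokul} on the gain is $e^{-\Theta(T\eps)}$, and it concerns one particular family of distributions. For constant predictors, as in the example, their argument applies only to exact truthfulness.

We show that with correlated outcomes, no bounded measure achieves a better exponent than the best hypothesis test. With independent outcomes, we identify the distributions on which one can do better, and on those the gain can be made zero.

\subsection{Our Contributions}

For a distribution $\cD$ of a report $R$ and an outcome $Y$, the KL-calibration error is
\[
I(\cD)=\E\bigl[\kl\bigl(\E[Y\mid R]\,\big\|\,R\bigr)\bigr].
\]
Define the \emph{truthfulness exponent} of a miscalibrated $\cD$ as the supremum of all $\kappa$ such that some complete, $[0,1]$-valued measure detects $\cD$ and allows a gain of at most $e^{-\kappa T}$ for large $T$. Table~\ref{tab:main} lists the exponents we obtain.

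\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Outcome distributions & Miscalibrated $\cD$ & Truthfulness exponent\\
\midrule
arbitrary & $0<\E Y<1$ & $I(\cD)$\\
arbitrary & $\E Y\in\{0,1\}$ & $\infty$ (zero gain)\\
product & positive U-calibration error & $\infty$ (zero gain)\\
product & zero U-calibration error, regular & $I(\cD)$\\
\bottomrule
\end{tabular}
\caption{Optimal rates. Regularity (Definition~\ref{def:regular}) holds, for example, if the reports have finite support or a bounded density.}
\label{tab:main}
\end{table}

Our first result is the exact rate for arbitrary outcome distributions (Section~\ref{sec:joint}). A measure that detects $\cD$ allows a gain of at least $e^{-TI(\cD)-o(T)}$, even if it is complete only for constant predictors (Theorem~\ref{thm:joint-lower}). Conversely, for each $\kappa$, a single complete measure is $(1+e^{-\kappa T})$-multiplicatively truthful and detects every $\cD$ with $I(\cD)>\kappa$ (Theorem~\ref{thm:joint-upper}).

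Our second result determines the reach of the impossibility theorem of \citet{gokul} for independent outcomes (Section~\ref{sec:product}). Their theorem shows that an exactly truthful complete measure misses the distributions
\[
\cD'_q=(1-q)\delta_{(q,0)}+q\delta_{(1,1)} .
\]
We show that it misses every distribution with zero U-calibration error (Theorem~\ref{thm:prod-lower}), and we construct one that detects all the others (Theorem~\ref{thm:lottery}). This measure satisfies the completeness and soundness axioms of \citet{haghtalab}. Thus the two impossibility results of \citet{gokul}, one for product distributions and one for the weaker axioms, cannot be merged. For $\cD'_q$ itself, their bound $(1-q)^{T+o(T)}$ improves for bounded measures to the optimal $(1-q)^{(1-q)T+o(T)}$.

Our third result lets the miscalibration shrink with the horizon (Section~\ref{sec:resolution}). For detecting all distributions with smooth calibration error at least $\eps\to0$, the optimal gain is $\exp(-(2+o(1))T\eps^2)$ throughout the range $T\eps^2\to\infty$ (Theorem~\ref{thm:resolution}). At $\eps=T^{-\alpha}$ with $0<\alpha<1/2$, the bounds of \citet{gokul} are $\exp(-O(T^{1-\alpha}))$ and $\exp(-T^{1-2\alpha}/64)$. At the endpoint $\eps\asymp T^{-1/2}$, the multiplicative factor must stay bounded away from $1$ (Corollary~\ref{cor:root}). So the constant factor of \citet{haghtalab} cannot be improved to $1+o(1)$ without losing resolution.

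We work with bounded measures, as do \citet{haghtalab}. The definition in \citep{gokul} allows unbounded ones, though all measures constructed there are bounded. Neither boundedness nor regularity can be dropped from our lower bounds (Remark~\ref{rem:unbounded} and Appendix~\ref{sec:irregular}). We do not determine the exponent in those two settings.

\subsection{Related Work}

\paragraph{Truthfulness.}
The subsampled smooth calibration error of \citet{haghtalab} is truthful up to a constant factor. \citet{qiaozhao} study measures with decision-theoretic guarantees, and give one that is truthful up to a constant factor for product distributions. Exact truthfulness is achievable in the batch setting \citep{hartline}. The closest work is \citet{gokul}. We reuse their hybrid over rounds and their device of adding a small squared-loss term, and our Lemma~\ref{lem:peel} is an approximate form of part of their peeling lemma. They also report independent impossibility results of Dewasurendra for exact truthfulness under correlated outcomes, which we know only through their account.

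\paragraph{Calibration and regret.}
U-calibration is the largest regret, over bounded proper losses, against the best constant report. It was introduced by \citet{kleinberg}, who reduced it to V-shaped losses. KL-calibration was introduced by \citet{luo} in connection with swap regret. Smooth calibration is due to \citet{kakadefoster}.

\paragraph{Lotteries and tests.}
Converting a proper score into a probability of winning is the idea behind binarized scoring rules \citep{hossain}. \citet{witkowski} use one independent lottery per event to make forecasting competitions truthful for independent events, and Lemma~\ref{lem:lottery} is a sequential version of their idea. Test martingales for calibration appear in \citep{arnold}. The exponent $I(\cD)$ is that of Stein's lemma \citep{cover}. Our contribution on this point is the lower bound, which holds for measures that need not resemble a test.

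\section{Technical Overview}

\subsection{Lower Bounds}

\paragraph{Change of measure.}
Suppose the reports of $\cD$ were the true probabilities. Then the set of histories typical for $\cD$ would have probability at least about $e^{-TI(\cD)}$. A predictor can deviate on all these histories at once, whereas the argument of \citep{gokul} deviates on one. So if the overall gain is much smaller than $e^{-TI(\cD)}$, each round acts as a nearly proper loss along a typical path of $\cD$.

\paragraph{Independent outcomes.}
If $\cD$ has zero U-calibration error, then under any proper loss its reports do at least as well as the base rate $p=\E Y$. Replacing them by $p$ one round at a time shows that $\cD$ has no larger error than a calibrated constant predictor.

\paragraph{Correlated outcomes.}
Here the future can depend on the current outcome. This forces the loss of each round to be nearly independent of earlier reports, up to tie-breaking. We can therefore evaluate all losses along the transcript that always reports $p$. Completeness makes the total loss of any fixed report vanish, and boundedness dominates it by the logarithmic loss. Dominated convergence finishes the proof.

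\subsection{Constructions}

For correlated outcomes, we weight squared losses by the verdict of a mixture of test martingales. For independent outcomes, we turn each round's regret into the bias of a fresh coin and apply a monotone function to the coins. Any monotone function preserves truthfulness, so we may take a positive part, which provides completeness.

\section{Preliminaries}\label{sec:prelim}

Let $\cZ=[0,1]\times\{0,1\}$ be the set of report--outcome pairs. Write $\pi(r,1)=r$ and $\pi(r,0)=1-r$. Logarithms are natural, and $\kl(x\|r)$ is the divergence of $\Ber(x)$ from $\Ber(r)$.

\subsection{Sequential Prediction and Truthfulness}

Outcomes $Y_1,\dots,Y_T$ are drawn from a distribution known to the predictor. A \emph{strategy} $S$ chooses each report $r_t$ as a function of $Y_{<t}$. The \emph{truthful} strategy reports $p^*_t=\E[Y_t\mid Y_{<t}]$.

\begin{definition}[Calibration measure and advantage]
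A calibration measure is a sequence of Borel maps $\Cal_T:\cZ^T\to[0,1]$. Its advantage is
\[
\Adv_T=\sup\bigl(\E\,\Cal_T(p^*,Y)-\E\,\Cal_T(S(Y),Y)\bigr),
\]
where the supremum is over outcome distributions and strategies. Restricting to product distributions gives $\Advp_T\le\Adv_T$. The measure is $(1+\gamma)$-multiplicatively truthful if always $\E\,\Cal_T(p^*,Y)\le(1+\gamma)\E\,\Cal_T(S(Y),Y)$.
\end{definition}

The last property implies $\Adv_T\le\gamma$, so additive lower bounds are also multiplicative ones. We extend a loss $\ell:\cZ\to\mathbb R$ by $\ell(r,x)=(1-x)\ell(r,0)+x\ell(r,1)$. It is \emph{$\eta$-proper} if $\ell(x,x)\le\ell(r,x)+\eta$ for all $r,x\in[0,1]$, and \emph{proper} if this holds with $\eta=0$.

\subsection{Completeness and Soundness}

For a distribution $\cD$ of $(R,Y)\in\cZ$, put $\mu(R)=\E[Y\mid R]$ and $M_T(\cD)=\E_{Z\sim\cD^T}\Cal_T(Z)$. We call $\cD$ \emph{calibrated} if $\mu(R)=R$ almost surely. Let $\cC_p=\delta_p\otimes\Ber(p)$.

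\begin{definition}[Completeness and soundness]
A measure is \emph{complete} if $M_T(\cC)\to0$ for every calibrated $\cC$, and \emph{weakly complete} if $M_T(\cC_p)\to0$ for every $p$. It \emph{detects} $\cD$ if $\liminf_T M_T(\cD)>0$. It is \emph{sound} if it detects every miscalibrated $\cD$.
\end{definition}

Completeness and soundness are as in \citep{gokul}. After normalization, the axioms of \citet{haghtalab} are weak completeness, $\Cal_T(y,y)=0$, $\Cal_T(\mathbf 1-y,y)=\Omega(1)$, and detection of $\delta_q\otimes\Ber(p)$ for all $q\ne p$.

\subsection{Quantifying Miscalibration}

Let $\cD^\circ$ be the calibrated distribution with the same law of $R$ as $\cD$. Then $I(\cD)$ is the divergence of $\cD$ from $\cD^\circ$. It differs from $\E_\cD\log(1/\pi(R,Y))$ by at most $\log2$, so the two are finite together. If they are finite, let
\[
L_t=\prod_{s\le t}\frac{d\cD}{d\cD^\circ}(Z_s).
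\]
The strong law of large numbers and a change of measure give, for $\delta>0$, $A>0$ and $f\ge0$,
\begin{equation}\label{eq:change}
\Pr_{\cD^T}\Bigl[\max_{t\le T}L_t>e^{(I(\cD)+\delta)T}\Bigr]\to0,
\qquad
\E_{\cD^t}\bigl[f\,\ind\{L_t\le A\}\bigr]\le A\,\E_{(\cD^\circ)^t}[f].
\end{equation}

For $\theta\in[0,1]$, define the proper losses
\[
d_{\theta,0}(r,y)=(\theta-y)\ind\{r>\theta\},\qquad d_{\theta,1}(r,y)=(y-\theta)\ind\{r\le\theta\},
\]
and set $\VCal(\cD)=\sup_{\theta,c}\E_\cD\,d_{\theta,c}\ge0$. This vanishes on calibrated distributions. Up to normalization and tie-breaking it is the V-calibration error of \citep{kleinberg}, which is within a constant factor of the U-calibration error. Our proofs use only the formula above.

Finally, $\smCE(\cD)=\sup_f|\E_\cD f(R)(Y-R)|$, over $1$-Lipschitz $f:[0,1]\to[-1,1]$. We write $\smCE_T$ for its value on the empirical distribution of a transcript.

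\section{The Exact Rate for Arbitrary Outcomes}\label{sec:joint}

\subsection{The Lower Bound}

\begin{theorem}[KL lower bound]\label{thm:joint-lower}
Let $\cD$ satisfy $0<\E Y<1$ and $I(\cD)<\infty$. Every weakly complete measure that detects $\cD$ has
\[
\Adv_T\ge\exp\bigl(-T\,I(\cD)-o(T)\bigr).
\]
\end{theorem}

Throughout this subsection, $p=\E Y$, $p_*=\min\{p,1-p\}$ and $\beta=\Adv_T$. For a prefix $z\in\cZ^s$ and a distribution $\nu$ on $\{0,1\}^{T-s}$, let $V(z;\nu)$ be the expected error when the remaining outcomes follow $\nu$ and are reported truthfully. Let $a(z)\in[0,1]$ be the advantage of the measure $\Cal_T(z,\cdot)$ on the remaining rounds. As a supremum of a Borel function over a Polish space, $a$ is universally measurable.

\begin{lemma}[Conditioning]\label{lem:cond}
Fix $r_1,\dots,r_s$ and draw $Y_i\sim\Ber(r_i)$ independently. Then $\E\,a\bigl((r_i,Y_i)_{i\le s}\bigr)\le\beta$.
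\end{lemma}
\begin{proof}
For each of the finitely many outcome histories, choose a continuation distribution and a continuation strategy that nearly attain $a$. Together they form one outcome distribution and one strategy, whose gain is arbitrarily close to the stated expectation.
\end{proof}

The next lemma says that the comparison between two truthful futures hardly depends on the current report. Its exact form follows from the representation of proper losses \citep{savage}, as in \citep[Lemma~A.3]{gokul}.

\begin{lemma}[Approximate peeling]\label{lem:peel}
Suppose $\pi(r,b),\pi(r',b)\ge\xi>0$. For all $z,\nu,\nu'$,
\[
\Bigl|\bigl[V(z,(r,b);\nu)-V(z,(r,b);\nu')\bigr]-\bigl[V(z,(r',b);\nu)-V(z,(r',b);\nu')\bigr]\Bigr|\le\frac{5\sqrt{a(z)}}{\xi}.
\]
\end{lemma}
\begin{proof}
By symmetry take $b=1$, and write $a=a(z)$. Put
\[
f(x)=V(z,(x,0);\nu),\qquad g(x)=V(z,(x,1);\nu),\qquad \tilde g(x)=V(z,(x,1);\nu').
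\]
Let the next outcome be $\Ber(x)$, followed by $\nu$. Misreporting $x'$ in that round alone shows
\[
(1-x)f(x)+xg(x)\le(1-x)f(x')+xg(x')+a.
\]
The same holds for $\tilde g$, by using $\nu'$ after outcome $1$ and $\nu$ after outcome $0$. Let $\rho(x)=(1-x)/x$. For $x,x'\in[\xi,1]$, use these inequalities in both directions. They place both $g(x)-g(x')$ and $\tilde g(x)-\tilde g(x')$ in the interval
\[
\bigl[\rho(x')(f(x')-f(x))-a/\xi,\ \ \rho(x)(f(x')-f(x))+a/\xi\bigr].
\]
Hence
\[
|(g-\tilde g)(x)-(g-\tilde g)(x')|\le(\rho(x)-\rho(x'))(f(x')-f(x))+2a/\xi .
\]
Go from $r$ to $r'$ in $n$ steps equally spaced in $\rho$, and sum. The differences of $f$ telescope, and $0\le\rho\le1/\xi$, so the total is at most $(1/n+2na)/\xi$. Take $n=\lceil a^{-1/2}\rceil$, or let $n\to\infty$ if $a=0$.
\end{proof}

\paragraph{The loss of one round.}
Let $\Gamma(z)$ be the expected error when $z$ is followed by i.i.d.\ $\Ber(p)$ outcomes, with each later report equal to its outcome. This is an average of values $V(z;\nu)$ over point masses $\nu$. Define
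\[
\lambda_z(r,b)=\Gamma(z,(r,b))-\Gamma(z,(b,b)),\qquad H_z(x)=\lambda_z(x,x).
\]
The loss $\lambda_z$ is $a(z)$-proper, being an average of such losses. Since $\lambda_z(b,b)=0$, it follows that $-a(z)\le\lambda_z\le1$. For any random pair $(R,Y)$ with $Y\sim\Ber(p)$,
\begin{equation}\label{eq:tele}
\E\,\Gamma(z,(R,Y))-\Gamma(z)=\E\,\lambda_z(R,Y).
\end{equation}

Write $\bar z$ for $z$ with every report replaced by $p$. Let $r^b$ be the report that gives outcome $b$ half as much probability as $r$ does, so $r^1=r/2$ and $r^0=(1+r)/2$. We now transfer losses between $z$ and $\bar z$. Passing from $r$ to $r^b$ absorbs tie-breaking, which can depend on past reports even under exact truthfulness.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $0<\xi\le p_*$ and $\beta\le\eta\le1$. Let $Z_t=(R_t,Y_t)$ be independent pairs with $Y_t\sim\Ber(p)$. Let $E_0\supseteq E_1\supseteq\cdots$ be events such that $E_s$ is determined by $Z_{\le s}$, $\pi(Z_s)\ge\xi$ on $E_s$ for $s\ge1$, and $\E[\ind_{E_s}a(Z_{\le s})]\le\eta$ for $0\le s<T$. If $\pi(r,b)\ge\xi$, then for every $t$,
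\[
\E\bigl[\ind_{E_{t-1}}\lambda_{Z_{<t}}(r,b)\bigr]\le\E\bigl[\ind_{E_{t-1}}\lambda_{\bar Z_{<t}}(r^b,b)\bigr]+\frac{24T\sqrt\eta}{\xi^2}.
\]
The same holds with $Z_{<t}$ and $\bar Z_{<t}$ exchanged.
\end{lemma}
\begin{proof}
\emph{Step 1: $H$ barely depends on past reports.} We claim that for every $x\in[0,1]$,
\begin{equation}\label{eq:H}
\E\bigl[\ind_{E_{t-1}}|H_{Z_{<t}}(x)-H_{\bar Z_{<t}}(x)|\bigr]\le5T\sqrt\eta/\xi .
\end{equation}
Replace the reports by $p$ in the order $s=t-1,\dots,1$. For step $s$, condition on a value $Z_{\le s}=(z,(q,c))$ in $E_s$. The outcomes $y$ of rounds $s+1,\dots,t-1$ are i.i.d.\ $\Ber(p)$, and their reports already equal $p$. Denote this part of the transcript by $\bar y$. Let $\sigma(y)\in\{\pm1\}$ be the sign of $H_{z,(q,c),\bar y}(x)-H_{z,(p,c),\bar y}(x)$.

For $j\in\{0,1\}$ and $u\in\{0,1\}^{T-t}$, define a distribution $\nu^+_{j,u}$ of the outcomes after round $s$ as follows. First draw $y$. Then let $Y_t\sim\Ber(x)$ if $\sigma(y)=1$, and $Y_t=j$ otherwise. Finally let $Y_{>t}=u$. Define $\nu^-_{j,u}$ with the two cases for $Y_t$ exchanged. For $j\sim\Ber(x)$, $u\sim\Ber(p)^{T-t}$, and any prefix $z'$ of length $s$,
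\[
\E_{j,u}\bigl[V(z';\nu^+_{j,u})-V(z';\nu^-_{j,u})\bigr]=\E_y\bigl[\sigma(y)H_{z',\bar y}(x)\bigr].
\]
Use this for $z'=(z,(q,c))$ and $z'=(z,(p,c))$. Lemma~\ref{lem:peel} gives
\[
\E_y\bigl|H_{z,(q,c),\bar y}(x)-H_{z,(p,c),\bar y}(x)\bigr|\le5\sqrt{a(z)}/\xi .
\]
Now $E_{t-1}\subseteq E_s\subseteq E_{s-1}$, and $\E[\ind_{E_{s-1}}\sqrt{a(Z_{<s})}]\le\sqrt\eta$. Summing over $s$ proves \eqref{eq:H}.

\emph{Step 2: from $H$ to $\lambda$.} Take $b=1$ by symmetry, and put $k=2(1-r)/r$, so that $1+k\le2/\xi$. Every affine function $\phi$ satisfies $\phi(1)=(1+k)\phi(r)-k\phi(r/2)$. Apply this to $\lambda_z(r,\cdot)$ and to $\lambda_z(r/2,\cdot)$. Approximate properness yields
\[
\lambda_z(r,1)-k\,a(z)\ \le\ (1+k)H_z(r)-kH_z(r/2)\ \le\ \lambda_z(r/2,1)+(1+k)a(z).
\]
Therefore, for any two prefixes $z,z'$,
\[
\lambda_z(r,1)\le\lambda_{z'}(r/2,1)+\frac2\xi\Bigl(a(z)+a(z')+\sum_{x\in\{r,r/2\}}|H_z(x)-H_{z'}(x)|\Bigr).
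\]
Take $z,z'$ to be $Z_{<t},\bar Z_{<t}$ in either order, and integrate over $E_{t-1}$. Lemma~\ref{lem:cond} gives $\E\,a(\bar Z_{<t})\le\eta$. With \eqref{eq:H}, the error is at most $(2/\xi)(2\eta+10T\sqrt\eta/\xi)\le24T\sqrt\eta/\xi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint-lower}]
Write $I=I(\cD)$. If the conclusion fails, there is $\delta>0$ with $\beta\le e^{-(I+10\delta)T}$ for infinitely many $T$. We show that $M_T(\cD)\to0$ along these $T$, which contradicts detection. Put
\[
\xi=e^{-\delta T},\qquad\eta=e^{-8\delta T},\qquad\Lambda_T(r,b)=\sum_{t=1}^T\E\,\lambda_{\bar Z_{<t}}(r,b),\quad\text{where }\bar Z\sim\cC_p^T .
\]
Note that $T^2\sqrt\eta/\xi^2\to0$.

\emph{Step 1: reduction to $\Lambda_T$.} Draw $Z\sim\cD^T$. Let $E_s$ be the event that $\pi(Z_i)\ge\xi$ and $L_i\le e^{(I+\delta)T}$ for all $i\le s$. Since $\log(1/\pi(R,Y))$ is integrable, $T\Pr[\pi(R,Y)<\xi]\to0$. With \eqref{eq:change}, this gives $\Pr[E_T]\to1$. By \eqref{eq:change} and Lemma~\ref{lem:cond},
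\[
\E[\ind_{E_s}a(Z_{\le s})]\le e^{(I+\delta)T}\beta\le\eta .
\]

Sum \eqref{eq:tele} up to the first round at which $E_t$ fails, or up to $T$ if there is none. Since $\Gamma\ge0$, and $\Gamma=\Cal_T$ on full transcripts,
\[
M_T(\cD)\le\Pr[E_T^c]+\Gamma(\emptyset)+\sum_t\E\bigl[\ind_{E_{t-1}}\lambda_{Z_{<t}}(Z_t)\bigr].
\]
On a deterministic outcome sequence, one possible misreport is the constant $p$. Hence $\Gamma(\emptyset)\le M_T(\cC_p)+\beta\to0$. In the sum, $Z_t$ is independent of the past. Bound the loss by $1$ when $\pi(Z_t)<\xi$, and apply Lemma~\ref{lem:transfer} otherwise. Removing the indicator of $E_{t-1}$ then costs at most $\E\,a(\bar Z_{<t})\le\beta$ per round. Thus
\begin{equation}\label{eq:reduce}
M_T(\cD)\le\E_\cD\bigl[\ind\{\pi(R,Y)\ge\xi\}\,\Lambda_T(R^Y,Y)\bigr]+o(1).
\end{equation}

\emph{Step 2: a pointwise bound.} For any prefix $z$, with $a=a(z)$,
\[
\pi(r,b)\lambda_z(r,b)\le H_z(r)+a\le\lambda_z(p,r)+2a\le\max_{c\in\{0,1\}}\lambda_z(p,c)+2a\le\frac{H_z(p)+3a}{p_*}.
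\]
By \eqref{eq:tele}, $\sum_t\E H_{\bar Z_{<t}}(p)=M_T(\cC_p)-\Gamma(\emptyset)$. So for fixed $(r,b)$ with $\pi(r,b)>0$,
\begin{equation}\label{eq:pointwise}
\Lambda_T(r,b)\le\frac{M_T(\cC_p)+3T\beta}{p_*\,\pi(r,b)}\longrightarrow0 .
\end{equation}

\emph{Step 3: a dominating function.} We claim that for large $T$, uniformly over $\xi/2\le\pi(r,b)\le1/2$,
\begin{equation}\label{eq:dominate}
\Lambda_T(r,b)\le\frac2{p_*}\Bigl(1+\frac1\delta\log\frac2{\pi(r,b)}\Bigr).
\end{equation}
Let $x=\pi(r,b)/2\in[\xi/4,1/4]$ and $n=\lfloor2\delta T/\log(1/x)\rfloor$. For large $T$ we have $n\ge1$, and hence $n\ge\delta T/\log(1/x)$. Split the rounds into at most $1+\delta^{-1}\log(1/x)$ intervals of length at most $n$.

Fix one interval $B$. Let $Z'$ have i.i.d.\ $\Ber(p)$ outcomes, report $r^b$ on $B$, and report $p$ elsewhere. Each outcome history is at most $x^{-n}\le e^{2\delta T}$ times as likely as it would be if these reports were the true means. Lemma~\ref{lem:cond} therefore gives $\E\,a(Z'_{\le s})\le e^{2\delta T}\beta\le\eta$.

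Summing \eqref{eq:tele} over $B$ gives $\sum_{t\in B}\E\,\lambda_{Z'_{<t}}(r^b,Y_t)\le1$. Since $\lambda_z\ge-a(z)$, it follows that
\[
\sum_{t\in B}\E\,\lambda_{Z'_{<t}}(r^b,b)\le\frac{1+T\eta}{p_*}.
\]
Apply the exchanged form of Lemma~\ref{lem:transfer} to $Z'$, with $\xi/4$ in place of $\xi$ and every $E_s$ the sure event. For large $T$, it gives $\sum_{t\in B}\E\,\lambda_{\bar Z_{<t}}(r,b)\le2/p_*$. Summing over the intervals proves \eqref{eq:dominate}.

\emph{Step 4: conclusion.} We have $\pi(R^Y,Y)=\pi(R,Y)/2$. By \eqref{eq:pointwise}, the positive part of the integrand in \eqref{eq:reduce} tends to zero almost surely. By \eqref{eq:dominate}, it is at most a constant times the integrable function $1+\log(1/\pi(R,Y))$. Dominated convergence gives $M_T(\cD)\to0$.
\end{proof}

\begin{remark}[Boundedness is needed]\label{rem:unbounded}
Let $w(1/2,y)=2y$, and $w(r,y)=1$ for $r\ne1/2$. The unbounded measure $(1+2\eps)^{-T}\prod_tw(z_t)$ has expectation $(1+2\eps)^{-T}$ under truthful or calibrated reports. On the distribution $\cD$ of Example~\ref{ex:intro} its expectation is $1$. Its exponent $\log(1+2\eps)$ exceeds $I(\cD)\approx2\eps^2$ for small $\eps$.
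\end{remark}

\subsection{A Matching Construction}

One measure attains the lower bound for all distributions above a given level. It also covers the constant outcomes excluded from Theorem~\ref{thm:joint-lower}.

\begin{theorem}[Matching upper bound]\label{thm:joint-upper}
Let $\kappa_T\ge0$ and $\kappa_T\to\kappa<\infty$. There is a complete measure with $\Cal_T(y,y)=0$ that is $(1+e^{-\kappa_TT})$-multiplicatively truthful and detects every $\cD$ with $I(\cD)>\kappa$. There is also an exactly truthful complete measure that detects every miscalibrated $\cD$ with $\E Y\in\{0,1\}$.
\end{theorem}
\begin{proof}
For a function $g$, let $w_g(r,y)=e^{g(r)y}/(1-r+re^{g(r)})$. This has mean $1$ when $y\sim\Ber(r)$. Enumerate the polynomials with rational coefficients as $g_1,g_2,\dots$, and define
\[
W_t=\sum_{j\ge1}2^{-j}\prod_{s>t}w_{g_j}(z_s),\qquad
\Cal_T=\frac1{2T}\sum_{t=1}^T(r_t-y_t)^2\Bigl(\frac1T+\ind\{W_t\ge Te^{\kappa_TT}\}\Bigr).
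\]

Under truthful or calibrated reports, $W_t$ has mean $1$ given the first $t$ rounds. So the indicator has conditional mean at most $e^{-\kappa_TT}/T$, and completeness follows. Moreover, under truthful reports the indicator terms contribute at most $e^{-\kappa_TT}$ times what the $1/T$ terms contribute. The latter form a squared loss, which truthful reports minimize. This proves the multiplicative guarantee.

For detection, recall that $\kl(x\|r)=\sup_{g\in\mathbb R}[gx-\log(1-r+re^g)]$. Restricting to $|g|\le n$ and using monotone convergence shows that $I(\cD)=\sup_g\E_\cD\log w_g$ over bounded Borel $g$. The expectation is $1$-Lipschitz in $g$ for the $L^1$ norm of the report law, and the $g_j$ are dense in that norm. So if $I(\cD)>\kappa$, there are $j$ and $c\in(0,1)$ with $(1-c)\E_\cD\log w_{g_j}>\kappa$. By the law of large numbers, the indicator equals $1$ with probability $1-o(1)$, uniformly in $t\le cT$. It is independent of $Z_t$, so $\liminf M_T(\cD)\ge\frac c2\E_\cD(R-Y)^2>0$.

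For the last claim, use $\frac1T\sum_t(r_t-y_t)^2\ind\{y_1=\dots=y_{t-1}\}$. The weights depend only on past outcomes, so this measure is truthful. If $0<\E Y<1$, its expectation under $\cD^T$ is $O(1/T)$. Otherwise the expectation equals $\E_\cD(R-Y)^2$, which vanishes exactly when $\cD$ is calibrated.
\end{proof}

\section{A Dichotomy for Product Distributions}\label{sec:product}

\subsection{An Exactly Truthful Measure}

With independent outcomes, proper losses can be combined nonlinearly without harming incentives.

\begin{lemma}[Monotone lotteries]\label{lem:lottery}
Let $d:\cZ\to[-1,1]$ be $\eta$-proper, and let $f:\{\pm1\}^T\to[0,1]$ be nondecreasing. Given a transcript, draw independent signs $\sigma_t$ with means $d(r_t,y_t)$. The measure $\E f(\sigma)$ has $\Advp_T\le T\eta$.
\end{lemma}
\begin{proof}
Fix outcome means $p_1,\dots,p_T$ and a strategy, and draw the signs as play proceeds. Let $f_t(\sigma_{\le t})$ be the expectation of $f$ when the later signs are independent with means $d(p_s,p_s)$. Then $f_0$ is the truthful error and $f_T=f$. Given all past outcomes and signs, $\sigma_t$ has mean $d(r_t,p_t)\ge d(p_t,p_t)-\eta$. The function $f_t$ is nondecreasing in $\sigma_t$ and takes values in $[0,1]$, so $\E f_t\ge\E f_{t-1}-\eta$. Sum over $t$.
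\end{proof}

Draw $\theta\in[0,1]$ and $c\in\{0,1\}$ uniformly, and then independent signs $\sigma_t$ with means $d_{\theta,c}(r_t,y_t)$. Define
\[
F_T(r,y)=\E\Bigl[\Bigl(\frac1T\sum_t\sigma_t\Bigr)_+\Bigr],\qquad\Cal^{\mathrm{lot}}_T(r,y)=F_T(r,y)-F_T(y,y).
\]

\begin{theorem}[Exact truthfulness for independent outcomes]\label{thm:lottery}
The measure $\Cal^{\mathrm{lot}}$ takes values in $[0,1]$, has $\Advp_T=0$ for every $T$, is complete, and detects every $\cD$ with $\VCal(\cD)>0$. It satisfies all the completeness and soundness axioms of \citet{haghtalab}.
\end{theorem}
\begin{proof}
We have $d_{\theta,c}(y,y)\le d_{\theta,c}(r,y)$, so monotonicity gives $0\le\Cal^{\mathrm{lot}}_T\le1$. By Lemma~\ref{lem:lottery}, $F_T$ is an average of measures that are truthful for product distributions. Subtracting a function of the outcomes does not affect truthfulness.

The average of the signs has variance at most $1/T$, and $d_{\theta,c}(y,y)\le0$. Hence $\Cal_T^{\mathrm{lot}}$ is within $2/\sqrt T$ of $\E_{\theta,c}(\frac1T\sum_td_{\theta,c}(z_t))_+$. One more variance bound gives
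\begin{equation}\label{eq:lot}
\bigl|M_T(\cD)-\E_{\theta,c}(\E_\cD\,d_{\theta,c})_+\bigr|\le3/\sqrt T .
\end{equation}
If $\VCal(\cD)=0$, the limit is zero, which proves completeness. Otherwise $\E_\cD\,d_{\theta,c}>0$ for some $c$ and some $\theta<1$. By right-continuity in $\theta$, this persists on an interval, so the limit is positive.

For $\cD=\delta_q\otimes\Ber(p)$, the limit in \eqref{eq:lot} is $(p-q)^2/4$. Finally, $\Cal_T^{\mathrm{lot}}(y,y)=0$ and $\Cal_T^{\mathrm{lot}}(\mathbf1-y,y)\ge1/4-2/\sqrt T$.
\end{proof}

\subsection{The Lower Bound}

We now treat the remaining distributions. The quantitative statement requires that the reports do not cluster at extremely fine scales.

\begin{definition}[Regularity]\label{def:regular}
An \emph{$(h,m)$-grid} for $\cD$ is a set $0=x_0<\dots<x_n=1$ that contains $p=\E Y$ and satisfies $x_{i+1}-x_i\ge h$ and $\Pr[x_i<R<x_{i+1}]\le m$ for all $i$. We call $\cD$ \emph{regular} if it has $(h,m)$-grids with $m=o(1/\log(1/h))$ as $h\to0$.
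\end{definition}

Any mixture of finitely many atoms and a law with H\"older-continuous distribution function is a regular report law. Also, every $\cD$ has grids with arbitrarily small $m$, obtained from quantiles.

\begin{theorem}[Impossibility without regret]\label{thm:prod-lower}
Suppose $\VCal(\cD)=0$, and let $p=\E Y$. Then $I(\cD)<\infty$, and every measure satisfies the following.
\begin{enumerate}
\item[(i)] At any horizon with $\Advp_T=0$, we have $M_T(\cD)\le M_T(\cC_p)$.
\item[(ii)] If $\cD$ is regular and $\liminf_T(M_T(\cD)-M_T(\cC_p))>0$, then $\Advp_T\ge e^{-TI(\cD)-o(T)}$.
\end{enumerate}
\end{theorem}

The distribution $\cD'_q$ is regular, with $\VCal=0$, $p=q$ and $I=-(1-q)\log(1-q)$. For it, part (i) is \citep[Theorem~4.1]{gokul}, and part (ii) improves the exponent of \citep[Theorem~5.1]{gokul} for bounded measures. Theorem~\ref{thm:joint-upper} matches part (ii). The proof rests on a one-round inequality.

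\begin{lemma}[Regret under a nearly proper loss]\label{lem:regret}
Suppose $\VCal(\cD)=0$ and $\cD$ has an $(h,m)$-grid with $m\le1$. Every $\eta$-proper loss $\ell:\cZ\to[0,1]$ satisfies $\E_\cD\,\ell\le\ell(p,p)+4m+10\eta/h^2$.
\end{lemma}
\begin{proof}
Put $\zeta=2\eta/h$. For $r'\ge r+h$, the affine function $\ell(r',\cdot)-\ell(r,\cdot)$ is at least $-\eta$ at $r$ and at most $\eta$ at $r'$. By extrapolation,
\begin{equation}\label{eq:extrap}
\ell(r',x)-\ell(r,x)\le\zeta\ \text{ for }x\ge r',\qquad\ell(r,x)-\ell(r',x)\le\zeta\ \text{ for }x\le r.
\end{equation}
Let $R'$ be $R$ rounded to the grid in the direction of $p$. Then
\begin{align*}
\E\,\ell(R',Y)-\ell(p,p)={}&\sum_{x_i>p}\E\bigl[\ind\{R\ge x_i\}(\ell(x_i,Y)-\ell(x_{i-1},Y))\bigr]\\
&+\sum_{x_i<p}\E\bigl[\ind\{R\le x_i\}(\ell(x_i,Y)-\ell(x_{i+1},Y))\bigr].
\end{align*}
The hypothesis $\VCal(\cD)=0$ gives $\E[Y\mid R\le x_i]\le x_i$ and, by letting $\theta\uparrow x_i$, also $\E[Y\mid R\ge x_i]\ge x_i$. By \eqref{eq:extrap}, each of the $n\le1/h$ terms is at most $\zeta$. Their sum is at most $2\eta/h^2$.

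It remains to bound the effect of rounding. Set $\ell(x_{n+1},0)=1$. If $x_i<R<x_{i+1}$, then \eqref{eq:extrap} at $x=0$ gives
\[
\ell(R,0)-\ell(R',0)\le c_i:=\ell(x_{i+2},0)-\ell(x_i,0)+2\zeta .
\]
Also $c_i\ge0$ by \eqref{eq:extrap}, and $\sum_ic_i\le2+2n\zeta$. So outcome $0$ contributes at most $2m+4\eta/h^2$ to $\E[\ell(R,Y)-\ell(R',Y)]$. Outcome $1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod-lower}]
The hypothesis gives $\Pr[Y=1,R\le\theta]\le\theta$ and $\Pr[Y=0,R>\theta]\le1-\theta$. Thus $\Pr[\pi(R,Y)<\theta]\le2\theta$, and $I(\cD)<\infty$.

Let $\beta=\Advp_T$, fix $A\ge1$, and draw $Z\sim\cD^T$. Let $E_t$ be the event that $L_s\le A$ for all $s\le t$. Let $\Phi(z)$ be the expected error when the prefix $z$ is followed by independent draws from $\cC_p$. Define
\[
\ell_t(r,b)=\E\bigl[\ind_{E_{t-1}}\Phi(Z_{<t},(r,b))\bigr].
\]

We claim that $\ell_t$ is $A\beta$-proper. Fix $x$ and $r$, and put $g(z)=\E_{b\sim\Ber(x)}[\Phi(z,(x,b))-\Phi(z,(r,b))]$. Consider the product distribution with means $(r_1,\dots,r_{t-1},x,p,\dots,p)$, and the strategy that misreports $r$ in round $t$ whenever $g>0$. Its gain is $\E\,g_+$, which is therefore at most $\beta$. Averaging over $r_{<t}$ gives $\E_{(\cD^\circ)^{t-1}}g_+\le\beta$, and \eqref{eq:change} proves the claim.

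Now telescope $\Phi(Z_{\le t})$ up to the first failure of $E_t$, and apply Lemma~\ref{lem:regret}. For any $(h,m)$-grid with $m\le1$,
\begin{align*}
M_T(\cD)-M_T(\cC_p)&\le\Pr[E_T^c]+\sum_t\bigl(\E_\cD\,\ell_t-\ell_t(p,p)\bigr)\\
&\le\Pr[E_T^c]+4Tm+10TA\beta/h^2 .
\end{align*}
For (i), let $A\to\infty$ and $m\to0$. For (ii), fix $\delta>0$ and take $A=e^{(I(\cD)+\delta)T}$ and $h=e^{-\delta T}$. The first two terms vanish by \eqref{eq:change} and regularity. Hence $\beta=\Omega\bigl(e^{-(I(\cD)+3\delta)T}/T\bigr)$ for every $\delta>0$.
\end{proof}

\section{The Tradeoff Between Resolution and Truthfulness}\label{sec:resolution}

Define the \emph{gap of a measure at resolution $\eps$} as
\[
\Delta_T(\eps)=\inf_{\cD:\,\smCE(\cD)\ge\eps}M_T(\cD)-\sup_{\cC\text{ calibrated}}M_T(\cC).
\]

\begin{theorem}[Sharp tradeoff]\label{thm:resolution}
Let $\eps=\eps_T\to0$ and $Q=T\eps^2$.
\begin{enumerate}
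\item[(i)] If $Q\to\infty$ and $\Delta_T(\eps)\ge e^{-o(Q)}$, then $\Advp_T\ge e^{-(2+o(1))Q}$.
\item[(ii)] If $Q\to\infty$, there is a complete and sound measure with $\Delta_T(\eps)\to1$ that is $(1+e^{-(2-o(1))Q})$-multiplicatively truthful for arbitrary outcome distributions.
\item[(iii)] If $Q=O(1)$ and $\Delta_T(\eps)=\Omega(1)$, then $\Advp_T=\Omega(1)$.
\end{enumerate}
\end{theorem}

\subsection{Deviating in Many Rounds}

A hybrid over single rounds loses a power of $T$, which is too much when $Q=O(\log T)$. We instead deviate throughout a block of rounds and add up the gains, as in the performance difference lemma \citep{kakadelangford}.

Fix $0<\alpha\le1/2$ and $0<\eps\le\alpha/8$. On the three pairs $u_0=(1/2,0)$, $u_1=(1/2,1)$ and $v=(1,1)$, define
\[
\cC=\tfrac{1-\alpha}2(\delta_{u_0}+\delta_{u_1})+\alpha\delta_v,\qquad
\cD=\cC+2\eps(\delta_v-\delta_{u_1}),\qquad
\cC^-=\cC-2\eps(\delta_v-\delta_{u_1}).
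\]
Then $\cC$ is calibrated, and $\E_\cD[Y-R]=-\eps$ shows that $\smCE(\cD)\ge\eps$. Also, with $s=1-\alpha-2\eps$,
\[
I(\cD)=s\cdot\kl\bigl(\tfrac12+\tfrac\eps s\,\big\|\,\tfrac12\bigr)=2\eps^2(1+O(\alpha)).
\]
Split the horizon into $k\le T$ intervals of length at most $2T/k$. \emph{Hybrid $j$} draws independently from $\cD$ in the first $j$ intervals and from $\cC$ afterwards.

\begin{proposition}[Block hybrid bound]\label{prop:block}
Suppose $M_T(\cD)-M_T(\cC)\ge2kc>0$, and $\E[\Cal_T^2]\le c^2/\gamma$ under hybrids $1,\dots,k$, where $0<\gamma\le1$. Put $\omega=1/(k\alpha^2)$. For an absolute constant $K$,
\[
\Advp_T\ge\frac{c\gamma}2\exp\Bigl(-2Q-K(\alpha+\omega)Q-K\sqrt{(1+\omega)Q\log(2/\gamma)}\Bigr).
\]
For $k=1$, this gain is achieved on average over product distributions whose average truthful error is $M_T(\cC)$.
\end{proposition}
\begin{proof}
Some hybrid $P$ has expected error at least $2c$ above the preceding one. Let $B=\{t_0+1,\dots,t_1\}$ be the interval on which they differ. Let $\Phi_t$ be the expected error when $Z_{\le t}$ is followed by draws from $\cC$, so $\E_P[\Phi_{t_1}-\Phi_{t_0}]\ge2c$. Let $g_t$ be the value of $\Phi_t$ at $Z_t=v$ minus its value at $Z_t=u_1$. This is a function of $Z_{<t}$. Put
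\[
S_t=2\eps\sum_{t_0<i\le t}(g_i)_+,\qquad S=S_{t_1}.
\]

\emph{Step 1: $S$ is often large.} Under $P$, the conditional mean of $\Phi_t-\Phi_{t-1}$ is $2\eps g_t$ for $t\in B$. So $\Phi_t-S_t$ is a supermartingale on $[t_0,t_1]$. Since $S_t$ is predictable and nondecreasing, the last time $N\in[t_0,t_1]$ with $S_N\le c$ is a stopping time. Thus $\E_P\Phi_N\le\E_P\Phi_{t_0}+c$. As $\Phi_N\ge\Phi_{t_1}\ind\{S\le c\}$, we obtain
\[
\E_P[\Cal_T\ind\{S>c\}]=\E_P[\Phi_{t_1}\ind\{S>c\}]\ge c .
\]
The Cauchy--Schwarz inequality gives $P[S>c]\ge\gamma$.

\emph{Step 2: a strategy that gains $S$.} Draw outcome means $p_t\in\{1/2,1\}$ independently. Let $\Pr[p_t=1]$ be $\alpha+2\eps$ for $t\le t_0$, and $\alpha$ afterwards. Truthful reporting produces draws from $\cD^\circ$ up to $t_0$ and from $\cC$ afterwards.

The strategic predictor is truthful with one exception. If $t\in B$, $p_t=1$ and $g_t>0$, it reports $1/2$ with probability $2\eps/\alpha$. Let $P'$ be the law of its transcript. For $t\in B$, the conditional law of $Z_t$ is $\cC^-$ if $g_t>0$, and $\cC$ otherwise. So $\Phi_t$ has drift $-2\eps(g_t)_+$ on $B$, and the expected gain is $\E_{P'}S$. Conditioning on the means and on the predictor's coins gives a product distribution and a deterministic strategy. Therefore
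\[
\Advp_T\ge\E_{P'}S\ge c\,P'[S>c].
\]

\emph{Step 3: change of measure.} Write $\log(dP/dP')$ as a sum over rounds. For $t\le t_0$, the term is $O(\eps)$ and has mean $I(\cD)$ under $P$. For $t\in B$, it is $O(\eps/\alpha)$, and its conditional mean is a KL divergence of size $O(\eps^2/\alpha^2)$. Later terms are zero. Since $|B|\eps^2/\alpha^2\le2\omega Q$, Azuma's inequality shows that
\[
\log\frac{dP}{dP'}\le A:=2Q+K(\alpha+\omega)Q+K\sqrt{(1+\omega)Q\log(2/\gamma)}
\]
with $P$-probability at least $1-\gamma/2$. Together with Step 1, this gives $P'[S>c]\ge e^{-A}\gamma/2$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
For (i), fix $\alpha$ and apply Proposition~\ref{prop:block} with $k=\lceil\alpha^{-3}\rceil$, $c=\Delta_T(\eps)/(2k)$ and $\gamma=c^2$. Then $\omega\le\alpha$ and $\log(2/\gamma)=o(Q)$, so $\Advp_T\ge e^{-(2+2K\alpha+o(1))Q}$. Now let $\alpha\to0$. For (iii), use the same $c$ and $\gamma$ with $\alpha=1/2$ and $k=1$.

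For (ii), let $\tau=(1-Q^{-1/4})\eps$ and
\[
\Cal_T=e^{-\sqrt Q}+(1-e^{-\sqrt Q})\ind\{\smCE_T\ge\tau\}.
\]
Apply Lemma~\ref{lem:conc} with $m=\lceil\sqrt Q\rceil$. Under truthful or calibrated reports, the indicator has mean at most $e^{-(2-o(1))Q}$. Every strategy pays at least $e^{-\sqrt Q}$. Completeness and the multiplicative guarantee follow.

If $\smCE(\cD)\ge\eps$, apply Chebyshev's inequality to a Lipschitz function attaining the supremum. It gives $\Pr_{\cD^T}[\smCE_T<\tau]\le Q^{-1/2}$, so $\Delta_T(\eps)\to1$. Every miscalibrated $\cD$ has $\smCE(\cD)>0$, so the measure is sound.
\end{proof}

The same proposition applies to measures that track smooth calibration error down to the level of sampling noise.

\begin{corollary}[A constant factor is necessary]\label{cor:root}
Suppose that for a constant $K_0\ge1$, all transcripts over $\{u_0,u_1,v\}$ satisfy
\[
\smCE_T/K_0-K_0/\sqrt T\le\Cal_T\le K_0\bigl(\smCE_T+1/\sqrt T\bigr).
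\]
Then there is $c_0>0$ such that, for all large $T$, the measure is not $(1+c_0)$-multiplicatively truthful, even for product distributions. This applies to the normalized subsampled smooth calibration error of \citep{haghtalab}.
\end{corollary}
\begin{proof}
On these transcripts, $\smCE_T=|\frac1T\sum_t(y_t-r_t)|$. Take $\alpha=1/2$, $k=1$ and $\eps=K_0(3K_0+1)/\sqrt T$. Then
\[
M_T(\cC)\le2K_0/\sqrt T,\qquad M_T(\cD)\ge(2K_0+1)/\sqrt T,\qquad\E_{\cD^T}[\Cal_T^2]=O(1/T).
\]
Proposition~\ref{prop:block} applies with $c=1/(2\sqrt T)$ and constant $\gamma$ and $Q$. It gives an average gain of $\Omega(1/\sqrt T)$ against an average truthful error of $O(1/\sqrt T)$.

The subsampled error on these transcripts is $\frac1T\E_J|\sum_{t\in J}(y_t-r_t)|$, for a uniformly random set of rounds $J$. It lies between $\smCE_T/2$ and $\smCE_T/2+1/\sqrt T$.
\end{proof}

\appendix

\section{Regularity Cannot Be Dropped}\label{sec:irregular}

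This appendix shows that Theorem~\ref{thm:prod-lower}(ii) fails for some irregular distributions.

\begin{proposition}
There is a distribution $\cD$ with $\VCal(\cD)=0$ that is detected by a complete measure with $\Advp_T\le T\cdot10^{-T^2}$ for all $T\ge2$.
\end{proposition}
\begin{proof}
Let $h_k=10^{-2^k}$ and $s_k=k/(k+1)$. For $k\ge1$, place mass $m_k$ on $(\frac12+2h_k,1)$ and mass $n_k$ on $(\frac12+h_k,0)$, where
\[
\sum_{j\le k}m_j=(\tfrac12+h_k)s_k,\qquad\sum_{j\le k}n_j=(\tfrac12-h_k)s_k .
\]
Then $m_k>0$ and $n_k\ge1/(4k(k+1))\ge2h_k$. The total mass is $1$, and $\E Y=1/2$.

Put $\phi(\theta)=\E[(Y-\theta)\ind\{R>\theta\}]$. Then $\E\,d_{\theta,0}=-\phi(\theta)$ and $\E\,d_{\theta,1}=\frac12-\theta-\phi(\theta)$. For $\theta\le1/2$ we have $\phi(\theta)=\frac12-\theta$. Above $1/2$, the function $\phi$ is nonincreasing between atoms and is zero from the largest atom on. Its left limit is $0$ at $\frac12+h_k$, and is $(\frac12+2h_k)n_k-h_ks_k\ge0$ at $\frac12+2h_k$. So $\phi\ge0$, and $\VCal(\cD)=0$.

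At horizon $T\ge2$, take $k=\lceil2\log_2T\rceil+1$ and
\[
d(r,y)=(\tfrac12-y)\,\ind\{r\ge\tfrac12+h_{k-1}\ \text{or}\ r=\tfrac12+h_k\}.
\]
This loss is $h_{k-1}$-proper, and $h_{k-1}\le10^{-T^2}$. Its mean is nonpositive under every calibrated distribution. Under $\cD$, its mean is $n_k/2-h_{k-1}s_{k-1}=\Omega(1/\log^2T)$. Apply Lemma~\ref{lem:lottery} with $f(\sigma)=\ind\{\sum_t\sigma_t\ge T^{3/4}\}$. Completeness and detection follow from Chebyshev's inequality.
\end{proof}

\section{Sharp Concentration for Smooth Calibration Error}

The bound below refines the integral representation used in \citep[Appendix~B]{gokul} to obtain the constant $2$ in the exponent.

\begin{lemma}\label{lem:conc}
Suppose $\E[Y_t\mid Z_{<t},R_t]=R_t$ for all $t$. For every integer $m\ge1$ and every $\tau>0$,
\[
\Pr[\smCE_T(Z)\ge\tau]\le2^m\exp\Bigl(-\frac{2T\tau^2}{(1+1/m)^2}\Bigr).
\]
\end{lemma}
\begin{proof}
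Partition $[0,1]$ into intervals $J_1,\dots,J_m$ of length $1/m$, with left endpoints $e_j\in J_j$. For $0\le x\le1/m$, let
\[
N(x)=\sum_{j=1}^m\Bigl|\sum_{t=1}^T\ind\{R_t\in J_j,\ R_t\ge e_j+x\}(Y_t-R_t)\Bigr| .
\]
For $r\in J_j$, a Lipschitz function satisfies $f(r)=f(e_j)+\int_0^{1/m}f'(e_j+x)\ind\{r\ge e_j+x\}\,dx$. Hence
\[
T\,\smCE_T\le N(0)+\int_0^{1/m}N(x)\,dx .
\]
Each $N(x)$ is the maximum, over $2^m$ choices of signs, of a martingale whose increments lie conditionally in intervals of length $1$. Hoeffding's lemma gives $\E\,e^{sN(x)}\le2^me^{s^2T/8}$ for $s>0$. After division by $1+1/m$, the right side of the last display is an average of values $N(x)$. Jensen's inequality therefore gives
\[
\E\exp\Bigl(\frac{sT\,\smCE_T}{1+1/m}\Bigr)\le2^me^{s^2T/8}.
\]
Apply Markov's inequality with $s=4\tau/(1+1/m)$.
\end{proof}

\end{document}
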